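\documentclass[aps,twocolumn,prl]{revtex4}
\usepackage{amsmath,amssymb,latexsym}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Monogamy of the concurrence in arbitrary dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove monogamy inequalities for the concurrence itself, rather than for a
lower bound on it, for mixed states of any number of parties of any finite
dimensions. If the distinguished party is a qubit, the Coffman-Kundu-Wootters
inequality holds whatever the dimensions of the others. If it has dimension
$d$, the $50d^2$-th power of the concurrence is monogamous, and the square is
monogamous up to a factor $4(d-1)$. Both orders in $d$ are optimal. The second
bound comes from a monogamy inequality for the geometric measure of
entanglement that is saturated in every dimension.
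\end{abstract}

\maketitle

A system that is strongly entangled with one partner can be only weakly
entangled with others. This restriction underlies quantum key distribution and
the frustration of many-body systems. To use it quantitatively one needs an
inequality between the entanglement of the pairs and that of the whole, and
such inequalities are scarce beyond qubits.

The concurrence $\C$ \cite{wootters,rungta} vanishes exactly on separable
states, but in higher dimensions it is given by an optimization with no known
closed solution. Much work has therefore gone into lower bounds. Ou, Fan, and
Fei \cite{off} introduced the sum $\tau\le\C^2$ of the squared concurrences of
all $2\otimes2$ blocks of a state, and larger blocks were used in
\cite{zhao}.

Monogamy of the concurrence, for its part, concerns inequalities of the form
\begin{equation}\label{gen}
\sum_{i=1}^n\C^\alpha(\rho_{AB_i})\le\kappa\,\C^\alpha(\rho_{A:B_1\dots B_n}).
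\end{equation}
The Coffman-Kundu-Wootters (CKW) inequality is the case $\alpha=2$, $\kappa=1$.
It holds for qubits \cite{ckw,ov} and for $2\otimes2\otimes m$ systems
\cite{ov}, and it fails when $A$ is a qutrit \cite{ou,ks}. To our knowledge it
has remained undecided for a qubit with two larger partners. In arbitrary
dimensions it was proved in \cite{off} for pure tripartite states with $\tau$
in place of $\C^2$, and very recently Lyu \cite{lyu} proved it for such states
with the squared negativity. Both quantities vanish on all states with
positive partial transpose (PPT). The squashed entanglement is always
monogamous \cite{kw}, whereas the entanglement of formation obeys only
dimension-dependent relations \cite{lancien}. For $\C$ itself, the weighted
inequalities of \cite{zhu} give $\kappa=n$. Guo and Gour \cite{gg} proved a
qualitative form of monogamy and inferred from it an exponent $\alpha$ that
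depends on the total dimension, without estimating it.

In this Letter we establish (\ref{gen}) with constants that depend only on the
dimension $d\ge2$ of $A$. Let $\alpha_d$ be the least exponent for $\kappa=1$,
and $\kappa_d$ the least coefficient for $\alpha=2$, such that (\ref{gen})
holds for all states, all $n$, and all finite dimensions of the $B_i$. We show
that $\alpha_2=2$, $\kappa_2=1$, and
\begin{equation}\label{main}
\frac{d(d-1)}9\le\alpha_d\le50d^2,\qquad \frac d2\le\kappa_d\le4(d-1).
\end{equation}
We also extend the inequality of \cite{off} to a stronger lower bound and to
mixed states of any number of parties.

Throughout, $\|\cdot\|$ is the Euclidean or Hilbert-Schmidt norm,
$\|\cdot\|_1$ is the trace norm, and $\re M=(M+M^\dagger)/2$. For a bipartite
vector $\phi$, not necessarily normalized, with reduced operator $\phi_A$,
\begin{equation}\label{pure}
\C(\phi)=\sqrt{2[(\Tr\phi_A)^2-\Tr\phi_A^2]}=2\|\Pi(\phi\otimes\phi)\|,
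\end{equation}
where $\Pi$ antisymmetrizes the two copies of $A$. For $\rho\ge0$,
\begin{equation}
\C(\rho)=\min\Big\{\sum_j\C(\phi_j):\ \rho=\sum_j|\phi_j\rangle\langle\phi_j|\Big\}.
\end{equation}
This function is homogeneous and subadditive. By Carath\'eodory's theorem a
bounded number of terms suffices, so the minimum is attained and $\C$ is lower
semicontinuous.

For $\alpha\ge1$ it is enough to prove (\ref{gen}) for pure states. Indeed,
take its $\alpha$th root, apply it to each member of an optimal decomposition
of $\rho$, and use subadditivity and Minkowski's inequality. If $\kappa=1$, it
is also enough to take $n=2$, since the mixed-state inequality can be iterated
\cite{ov}.

Consider then a pure state $\psi$ of $ABC$. After enlarging $B$ or $C$ to a
common dimension $m$, write its Schmidt decomposition as
\begin{equation}\label{schmidt}
\psi=\sum_{a=1}^d|a\rangle\otimes X_a,\qquad \Tr X_a^\dagger X_b=\lambda_a\delta_{ab},
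\end{equation}
where $\lambda_1\ge\lambda_2\ge\cdots$ and the $X_a$ are $m\times m$
coefficient matrices. We may assume that $X_1$ is invertible. A unitary on
$BC$ arbitrarily close to the identity achieves this without changing the
$\lambda_a$, and (\ref{gen}) passes to the limit by lower semicontinuity.

For Hermitian $H$ and $K$, the number
$\Tr[(X_1H)^\dagger iKX_1]=i\Tr[HX_1^\dagger KX_1]$ is imaginary. Hence
$\|X_1H+iKX_1\|^2=\|X_1H\|^2+\|KX_1\|^2$. The real-linear map
$(H,K)\mapsto X_1H+iKX_1$ is thus injective between spaces of real dimension
$2m^2$, and so it is onto. We fix $H$ and $K$ with
\begin{equation}\label{split}
X_2=X_1H+iKX_1,\quad \lambda_2=\|X_1H\|^2+\|KX_1\|^2 .
\end{equation}
This orthogonal splitting is the one behind the trade-off for Fisher
information of Faist \emph{et al.} \cite{faist}. Here it serves to construct
decompositions of the two marginals.

Let $\{v_j\}$ be an orthonormal eigenbasis of $H$, with eigenvalues $h_j$. The
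vectors $\phi_j=\sum_a|a\rangle\otimes X_av_j$ decompose $\rho_{AB}$. Let
$r_j$ be the distance of $X_2v_j$ from the line through $X_1v_j$. Since
$X_2v_j-h_jX_1v_j=iKX_1v_j$,
\begin{equation}\label{res}
\sum_jr_j^2\le\|KX_1\|^2 .
\end{equation}
Transposing (\ref{split}) and using an eigenbasis of $K^T$ gives in the same
way a decomposition of $\rho_{AC}$, with $\|X_1H\|^2$ on the right of
(\ref{res}).

\textbf{Theorem 1:} If $A$ is a qubit, then every state of $AB_1\dots B_n$,
with the $B_i$ of any dimensions, satisfies
\begin{equation}\label{qubit}
\sum_{i=1}^n\C^2(\rho_{AB_i})\le\C^2(\rho_{A:B_1\dots B_n}).
\end{equation}

\textbf{Proof:} It suffices to treat the state (\ref{schmidt}) with $d=2$.
Then $\C(\phi_j)=2\sqrt{\det(\phi_j)_A}=2\|X_1v_j\|r_j$. The Cauchy-Schwarz
inequality and (\ref{res}) give $\C^2(\rho_{AB})\le4\lambda_1\|KX_1\|^2$, and
likewise $\C^2(\rho_{AC})\le4\lambda_1\|X_1H\|^2$. By (\ref{split}) the sum is
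at most $4\lambda_1\lambda_2=\C^2(\psi)$. $\hfill\Box$

Remark: The three-qubit $W$ state gives equality with both terms nonzero
\cite{ckw}. Thus $\alpha_2=2$, $\kappa_2=1$, and $\alpha_d\ge2$ for all $d$.
When $A$ is a qubit, $\C$ equals the convex-roof extended negativity, so
Theorem 1 also proves the monogamy proposed for that measure in \cite{kds} in
this case.

Theorem 1 has a consequence for every $d$. Fix the basis of $A$ used to define
$\tau$, let $J_{ab}$ project onto the span of two of its vectors, and put
\begin{equation}
T(\rho)=\sum_{a<b}\C^2(J_{ab}\rho J_{ab}).
\end{equation}
This is one of the block bounds of \cite{zhao}.

\textbf{Corollary 1:} For every state $\rho$ of $A:B_1\dots B_n$,
\begin{equation}\label{T}
\sum_i\tau(\rho_{AB_i})\le\sum_iT(\rho_{AB_i})\le T(\rho)\le\C^2(\rho).
\end{equation}
The last step is an equality for pure states.

\textbf{Proof:} The first step is the bound $\tau\le\C^2$ of \cite{off},
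applied to each block. The second is Theorem 1 for each $J_{ab}\rho J_{ab}$,
since $J_{ab}$ commutes with the partial traces. Finally, $\C^2(\phi)$ is four
times the sum of the principal $2\times2$ minors of $\phi_A$, so
$\C^2(\phi)=\sum_{a<b}\C^2(J_{ab}\phi)$. Minkowski's inequality on an optimal
decomposition of $\rho$ gives the third step. $\hfill\Box$

Remark: For pure states, the outer inequality in (\ref{T}) is Corollary 3 of
\cite{off}. It is stated there without a separate proof, and it cannot be
obtained by iterating a theorem about pure tripartite states. The bound $T$ is
strictly stronger than $\tau$. For instance, the PPT entangled $2\otimes4$
states of \cite{horo} have $\tau=0<T$.

\emph{Example 1:} A qutrit and two qubits \cite{ks}:
\begin{equation}
\psi=\tfrac1{\sqrt3}(|000\rangle+|111\rangle)+\tfrac1{\sqrt6}(|201\rangle+|210\rangle).
\nonumber
\end{equation}
Here $\rho_{BC}$ is the normalized symmetric projector. Every unit vector in
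the range of $\rho_{AB}$ or $\rho_{AC}$ therefore has squared Schmidt
coefficients $2/3$ and $1/3$, and
$\C^2(\rho_{AB})+\C^2(\rho_{AC})=16/9>4/3=\C^2(\psi)$. So, for two or more
partners of given dimensions at least two, the CKW inequality holds for all
states if and only if $A$ is a qubit.

For larger $d$ we need two lemmas. Let $\Lambda(\phi)$ be the largest
eigenvalue of $\phi_A$. For a state $\rho$, let $F(\rho)$ be the maximum of
$\sum_j\Lambda(\phi_j)$ over its decompositions. Then $1-F$ is the geometric
measure of entanglement \cite{wei}, and it is known \cite{streltsov} that
$F(\rho)=\max\|\sqrt\rho\sqrt\sigma\|_1^2$, with the maximum over separable
states $\sigma$. A unit vector has $\C^2\le2(1-\Lambda^2)\le4(1-\Lambda)$, so
by Jensen's inequality
\begin{equation}\label{CF}
\C^2(\rho)\le4[1-F(\rho)].
\end{equation}

\textbf{Lemma 1:} Suppose that a state has the form $\rho=\re(\Phi E^\dagger)$,
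where $\Phi$ and $E$ are matrices and $\sigma=EE^\dagger$ is a separable
state. Then $F(\rho)\ge\|\Phi\|^{-2}$.

\textbf{Proof:} By \cite{fuchs} there is a measurement $\{M_k\}$ whose
probabilities $x_k=\Tr M_k\rho$ and $y_k=\Tr M_k\sigma$ satisfy
$\sum_k\sqrt{x_ky_k}=\|\sqrt\rho\sqrt\sigma\|_1\le\sqrt{F(\rho)}$. Put
$z_k=\Tr\Phi^\dagger M_k\Phi$. The Cauchy-Schwarz inequality gives
$x_k^2\le y_kz_k$, so $x_k\le(x_ky_k)^{1/3}z_k^{1/3}$. Summing over $k$ with
H\"older's inequality gives $1\le F(\rho)^{1/3}\|\Phi\|^{2/3}$. $\hfill\Box$

Call an operator $M>0$ on $A$ admissible if $M\otimes M\ge I$ on the
antisymmetric subspace. Since $M\otimes M$ commutes with $\Pi$, every vector
$\xi$ then obeys
\begin{equation}\label{adm}
\|\Pi\xi\|\le\|\Pi(M^{1/2}\otimes M^{1/2})\xi\|.
\end{equation}
In particular $\C(\rho)\le\C(M^{1/2}\rho M^{1/2})$.

Given a mixed state $\rho_A$ with largest eigenvalue $\lambda_1=1-\mu$ and
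corresponding eigenvector $|1\rangle$, we choose an admissible $N$ as follows.
If $\lambda_1\le1/2$, take $N=I$. Otherwise take
\begin{equation}
N=\theta|1\rangle\langle1|+\theta^{-1}(I-|1\rangle\langle1|),\quad
\theta=\sqrt{\mu/\lambda_1}.
\nonumber
\end{equation}
Then $\gamma\equiv\Tr N\rho_A$ equals $1$ or $2\sqrt{\lambda_1\mu}$,
respectively. With $S\equiv1-\Tr\rho_A^2$, we have $S\ge\mu$ and
$S\ge2\lambda_1\mu$, so in both cases
\begin{equation}\label{gamma}
\gamma\le\sqrt{2S}.
\end{equation}

\textbf{Lemma 2:} Every state $\rho$ of $AB$ satisfies
$\C^2(\rho)\le49\sqrt{2S}\,\eta$, where $\eta=\|\rho-\rho_A\otimes\rho_B\|_1$.

\textbf{Proof:} Let $M$ be admissible, and let $\omega,\omega'\ge0$ have
$\Tr M\omega=\Tr M\omega'=\beta$. Write $\tilde\omega=M^{1/2}\omega M^{1/2}$
and $\tilde\phi=M^{1/2}\phi$. We first show that
\begin{equation}\label{cont}
\C(\omega)\le\C(\omega')+4\sqrt{\beta\|\tilde\omega-\tilde\omega'\|_1}.
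\end{equation}
Take an optimal decomposition $\{\phi_j'\}$ of $\omega'$, padded with zero
vectors. The $\tilde\phi'_j$ are the columns of $\sqrt{\tilde\omega'}\,V$ for
some $V$ with $VV^\dagger=I$. The columns $\tilde\phi_j$ of
$\sqrt{\tilde\omega}\,V$ define a decomposition $\{\phi_j\}$ of $\omega$. By
the Powers-St{\o}rmer inequality \cite{ps},
\begin{equation}
\sum_j\|\tilde\phi_j-\tilde\phi_j'\|^2
=\|\sqrt{\tilde\omega}-\sqrt{\tilde\omega'}\|^2
\le\|\tilde\omega-\tilde\omega'\|_1 .
\nonumber
\end{equation}
By (\ref{pure}) and (\ref{adm}),
$\C(\phi_j)-\C(\phi'_j)\le
2(\|\tilde\phi_j\|+\|\tilde\phi'_j\|)\|\tilde\phi_j-\tilde\phi'_j\|$.
Summing with the Cauchy-Schwarz inequality proves (\ref{cont}).

If $\rho_A$ is pure, the lemma is trivial. If $\lambda_1\le1/2$, it follows
from (\ref{gamma}) and from (\ref{cont}) with $M=I$, $\omega=\rho$, and
$\omega'=\rho_A\otimes\rho_B$.

Otherwise put $Z=I-2|1\rangle\langle1|$ and $\rho'=(\rho+Z\rho Z)/2$. Since
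$Z$ commutes with $\rho_A\otimes\rho_B$, we have $\|\rho-\rho'\|_1\le\eta$.
The operator $\rho-\rho'$ consists of off-diagonal blocks, which conjugation
by $N^{1/2}$ leaves unchanged. So (\ref{cont}) with $M=N$ gives
$\C(\rho)\le\C(\rho')+4\sqrt{\gamma\eta}$. The $|1\rangle\langle1|$ block of
$\rho'$ is a product. Its other block has trace $\mu\le\gamma/2$ and lies
within $\eta$ of the corresponding block of $\rho_A\otimes\rho_B$, a product
with the same trace. Hence (\ref{cont}) with $M=I$ gives
$\C(\rho')\le4\sqrt{\gamma\eta/2}$. The lemma follows from
$4+2\sqrt2<7$ and (\ref{gamma}). $\hfill\Box$

\textbf{Theorem 2:} If $A$ has dimension $d$ and $\alpha=50d^2$, then every
state of $AB_1\dots B_n$ satisfies
\begin{equation}\label{power}
\sum_{i=1}^n\C^\alpha(\rho_{AB_i})\le\C^\alpha(\rho_{A:B_1\dots B_n}).
\end{equation}

\textbf{Proof:} It suffices to treat the state (\ref{schmidt}) with
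$\lambda_2>0$. We have $\C^2(\psi)=2S$. Define $p$ and $q$ by
\begin{equation}
\C^2(\rho_{AC})=2S(1-p),\qquad\C^2(\rho_{AB})=2S(1-q).
\nonumber
\end{equation}
Take any decomposition of $\rho_{AB}$, with weights $w_j$ and normalized
marginals $\sigma_j$ on $A$. Jensen's inequality gives
$\C^2(\rho_{AB})\le2\sum_jw_j(1-\Tr\sigma_j^2)$, which is equivalent to
\begin{equation}\label{var}
\sum_jw_j\|\sigma_j-\rho_A\|^2\le Sq .
\end{equation}
The same holds for $\rho_{AC}$, with $p$ in place of $q$. By symmetry assume
$0\le p\le q\le1$. We derive three relations between $p$ and $q$.

First, for a state $\sigma$ of $A$ with $\sigma_{11}>0$, put
$g(\sigma)=|\sigma_{12}|^2/\sigma_{11}$. We claim that
\begin{equation}\label{g}
\lambda_1g(\sigma)\le\tfrac54\|\sigma-\rho_A\|^2 .
\end{equation}
With $s=\lambda_1-\sigma_{11}$ and $t=\sigma_{22}-\lambda_2$, we have
$\lambda_1g-2|\sigma_{12}|^2=(2s-\lambda_1)g$. If $2s\le\lambda_1$, this is
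nonpositive and (\ref{g}) follows. Otherwise $0<2s-\lambda_1\le s$ and
$g\le\sigma_{22}\le\lambda_1+|t|$. Since $(2s-\lambda_1)\lambda_1\le s^2$,
\begin{equation}
(2s-\lambda_1)g\le s^2+s|t|\le\tfrac54(s^2+t^2),
\nonumber
\end{equation}
which again gives (\ref{g}).

For the decomposition in (\ref{res}), $r_j^2=w_j[(\sigma_j)_{22}-g(\sigma_j)]$.
Thus $\sum_jw_jg(\sigma_j)\ge\|X_1H\|^2$ by (\ref{split}), and (\ref{var}) and
(\ref{g}) give $\lambda_1\|X_1H\|^2\le\frac54Sq$. Likewise
$\lambda_1\|KX_1\|^2\le\frac54Sp$. Adding these and using
$S\le2(1-\lambda_1)\le2d\lambda_2$, we obtain
\begin{equation}\label{r1}
\lambda_1\le5dq .
\end{equation}

Second, expand
$\Delta\equiv\rho_{AB}-\rho_A\otimes\rho_B=\sum_kG_k\otimes\Delta_k$ in an
orthonormal basis of $d^2$ Hermitian operators $G_k$ on $A$. Since
$\rho_B\ge X_1X_1^\dagger>0$, there are Hermitian $L_k$, the symmetric
logarithmic derivatives, with $\Delta_k=\re(L_k\rho_B)$. Measuring $B$ in an
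eigenbasis of $L_k$ decomposes $\rho_{AC}$. In this decomposition the $j$th
eigenvalue of $L_k$ equals $\Tr G_k(\sigma_j-\rho_A)$, so (\ref{var}) for
$\rho_{AC}$ gives $\Tr\rho_BL_k^2\le Sp$.

Put $L=\sum_kG_k\otimes L_k$ and $E=(I\otimes\rho_B/d)^{1/2}$. Then
$\Delta=d\re(LEE^\dagger)$, $\|E\|=1$, and $\|LE\|^2\le dSp$. Hence
$\|\Delta\|_1^2\le d^3Sp$, and Lemma 2 yields
\begin{equation}\label{r2}
(1-q)^2\le\tfrac{49^2}2d^3p\le1250\,d^3p .
\end{equation}

Third, $\rho_{AB}=\re(\Phi E^\dagger)$ with $\Phi=d(\rho_A\otimes I+L)E$. The
cross term in $\|\Phi\|^2$ vanishes because $\Tr L_k\rho_B=\Tr\Delta_k=0$. So
$\|\Phi\|^2\le d(\lambda_1+d^2p)$. The largest eigenvalue of $\sigma_j$ is at
most $\lambda_1+\|\sigma_j-\rho_A\|$, so (\ref{var}) gives
$F(\rho_{AB})\le\lambda_1+\sqrt q$. By Lemma 1,
\begin{equation}\label{r3}
1\le d(\lambda_1+\sqrt q)(\lambda_1+d^2p).
\end{equation}

Now set $P=d^2p$ and $Q=d^2q$. By (\ref{r1}), $1\le d\lambda_1\le5Q$, and
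therefore $\sqrt Q\le\sqrt5\,Q$. Inequality (\ref{r3}) then implies
\begin{equation}\label{r4}
1\le(5+\sqrt5)(5Q^2/d+PQ).
\end{equation}
We must show that $(1-p)^{25d^2}+(1-q)^{25d^2}\le1$. The first term is at most
$e^{-25P}\le1/(1+25P)$, and the second is at most $1/(1+25Q)$. This settles
the case $625PQ\ge1$.

If $625PQ<1$, then $25P<1$, and (\ref{r4}) forces $Q>0.16\sqrt d$. For $d\ge2$
we have $25d^2-2\ge24d^2$ and $e^{3.84\sqrt d}\ge100d$. So (\ref{r2}) gives
\begin{equation}
(1-q)^{25d^2}\le1250\,dP\,e^{-24Q}\le\frac{25P}2\le\frac{25P}{1+25P},
\nonumber
\end{equation}
and the two terms again sum to at most $1$. $\hfill\Box$

The exponent must grow quadratically with $d$.

\emph{Example 2:} Let $U_1,\dots,U_d$ be independent Haar-random $m\times m$
unitaries, and take
\begin{equation}
\psi=(dm)^{-1/2}\sum_a|a\rangle\otimes U_a .
\nonumber
\end{equation}
We use an estimate that Collins \cite{collins} applied to output entropies of
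channels. As $m\to\infty$, the operator norm of any polynomial in the $U_a$
and $U_a^\dagger$ converges almost surely to its norm in the regular
representation of the free group \cite{cm}. There, a combination of reduced
words of length two has norm at most three times the Euclidean norm of its
coefficients \cite{haagerup}. By equicontinuity the convergence is uniform
over unit coefficient vectors. Hence, for all unit vectors $v$,
\begin{equation}
\sum_{a\ne b}|\langle v|U_b^\dagger U_a|v\rangle|^2\le9+o(1).
\nonumber
\end{equation}
Every unit vector in the range of $\rho_{AB}$ has the form
$\phi=d^{-1/2}\sum_a|a\rangle\otimes U_av$, so
$\Tr\phi_A^2\le1/d+[9+o(1)]/d^2$. The transposes $U_a^T$ are also independent
and Haar distributed, so the same holds for $\rho_{AC}$. Since
$\C^2(\psi)\le2(1-1/d)$, both marginals have squared concurrence at least
\begin{equation}
\Big[1-\frac{9+o(1)}{d(d-1)}\Big]\C^2(\psi).
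\nonumber
\end{equation}
For $d\ge4$, (\ref{power}) thus requires
$\{1-9/[d(d-1)]\}^{\alpha/2}\le1/2$. As $\alpha\ge2$, Bernoulli's inequality
gives $\alpha_d\ge d(d-1)/9$. For $d\le3$ this already follows from
$\alpha_d\ge2$.

We now keep the square and bound the coefficient $\kappa_d$. Iterating a
tripartite inequality would multiply the constants, so all partners must be
treated at once. The tool is the argmax method of Jeronimo, Wu, and Xu
\cite{jwx}, which exploits the optimality conditions at a product vector of
maximal overlap. We adapt it to states without permutation symmetry and
combine it with Lemma 1.

\textbf{Theorem 3:} Every state of $AB_1\dots B_n$ satisfies
\begin{equation}\label{geo}
\sum_{i=1}^n\Big[\frac1{F(\rho_{AB_i})}-1\Big]\le(\Tr\sqrt{\rho_A})^2-1\le d-1 .
\end{equation}

\textbf{Proof:} Restrict $A$ to the support of $\rho_A$. Call $(\chi,x)$ a
peaked pair if $x=a\otimes b_1\otimes\dots\otimes b_n$ is a product of unit
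vectors, $\langle x|\chi\rangle=1$, and $|\langle y|\chi\rangle|\le\|y\|$ for
every fully product vector $y$.

Every state $\omega$ is a finite convex combination of the operators
$\re|\chi\rangle\langle x|$ built from peaked pairs. Indeed, these operators
form a compact set. If $\omega$ lay outside its convex hull, some Hermitian
$W$ would have $\Tr W\omega>\re\langle x|W|\chi\rangle$ for all peaked pairs.
Take a top eigenvector of $W$ and a product vector $x$ of maximal overlap with
it, and rescale the eigenvector to obtain a peaked pair. The right side is
then the largest eigenvalue of $W$, a contradiction.

Fix a peaked pair. Contracting $\chi$ with all but one factor of $x$ gives a
vector of norm at most $1$ whose overlap with the remaining factor is $1$. It
therefore equals that factor. Consequently, contracting $\chi$ with all $b_k$,
$k\ne i$, gives $a\otimes b_i+t_i$ with $t_i\in a^\perp\otimes b_i^\perp$. We
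claim that
\begin{equation}\label{second}
\sum_i(t_i)_A\le I-|a\rangle\langle a| .
\end{equation}
For a unit vector $c\perp a$, put $u_i=(\langle c|\otimes I)t_i$ and
$\nu=\sum_i\|u_i\|^2$. Consider
$y=(a+zc)\otimes\bigotimes_i(b_i+\bar zu_i)$ for small complex $z$. The
first-order terms vanish, and for some constant $\zeta$,
\begin{align}
\langle y|\chi\rangle&=1+|z|^2\nu+z^2\zeta+O(|z|^3),\nonumber\\
\|y\|&=1+\tfrac12|z|^2(1+\nu)+O(|z|^4).\nonumber
\end{align}
Choose the phase of $z$ so that $\re(z^2\zeta)\ge0$ and let $z\to0$. Then
$|\langle y|\chi\rangle|\le\|y\|$ gives $\nu\le1$, which proves
(\ref{second}).

Put $R=\sqrt{\rho_A}$. The operator $R^{-1/2}\rho R^{-1/2}$ has marginal $R$
on $A$. Hence it equals $\sum_jw_j\re|\chi_j\rangle\langle x_j|$ for some
peaked pairs, with $w_j\ge0$ and $\sum_jw_j=\Tr R$. Tracing out all the $B_i$
gives $\sum_jw_j|a_j\rangle\langle a_j|=R$. Let $E_i$ and $\Phi_i$ be the
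matrices with columns
\begin{equation}
\sqrt{w_j}R^{1/2}(a_j\otimes b_{ij}),\qquad
\sqrt{w_j}R^{1/2}(a_j\otimes b_{ij}+t_{ij}),
\nonumber
\end{equation}
respectively. Then $\rho_{AB_i}=\re(\Phi_iE_i^\dagger)$, and $E_iE_i^\dagger$
is separable with trace $\Tr R^2=1$. Since $t_{ij}$ is orthogonal to $b_{ij}$
on $B_i$, we have $\|\Phi_i\|^2=1+\sum_jw_j\Tr[R(t_{ij})_A]$. By
(\ref{second}),
\begin{align}
\sum_i(\|\Phi_i\|^2-1)&\le\sum_jw_j\big(\Tr R-\langle a_j|R|a_j\rangle\big)\nonumber\\
&=(\Tr R)^2-1 .\nonumber
\end{align}
Lemma 1 and $(\Tr R)^2\le d$ complete the proof. $\hfill\Box$

\textbf{Corollary 2:} Every state $\rho$ of $A:B_1\dots B_n$ satisfies
\begin{equation}\label{lin}
\sum_{i=1}^n\C^2(\rho_{AB_i})\le4(d-1)\min\{1,\C^2(\rho)\}.
\end{equation}

\textbf{Proof:} The bound $4(d-1)$ follows from (\ref{CF}), (\ref{geo}), and
$1-F\le1/F-1$. For the other bound we may take $\rho$ pure and entangled.
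Apply the first bound to the state $N^{1/2}\rho N^{1/2}/\gamma$. Since $N$ is
admissible, the left side of (\ref{lin}) is at most $4(d-1)\gamma^2$, and
$\gamma^2\le2S=\C^2(\rho)$ by (\ref{gamma}). $\hfill\Box$

\textbf{Corollary 3:} If $\rho_{AB}$ is the common marginal of $A$ with each
of $n$ partners, then $F(\rho_{AB})\ge n/(n+d-1)$, whatever the dimension of
$B$.

Remark: Corollary 3 is immediate from (\ref{geo}). The standard de Finetti
bounds of order $1/n$ for such states depend on the dimension of $B$
\cite{ckmr}. For Bose-symmetric extensions, \cite{jwx} bounds the trace
distance from the separable states by $\frac12\sqrt{(d-1)/n}$. That gives only
$1-F=O(n^{-1/2})$, whereas a coefficient in (\ref{gen}) independent of $n$
requires the order $1/n$.

\emph{Example 3:} Take the totally antisymmetric state $\psi$ of $d$ particles
with $d$ levels, as in \cite{ou,lancien}. Give one particle to $A$ and $k_i$
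particles to $B_i$, with $\sum_ik_i=d-1$. Every unit vector in the range of
$\rho_{AB_i}$ is antisymmetric in $k_i+1$ particles, so the Pauli principle
gives $\Lambda\le1/(k_i+1)$. Thus $1/F(\rho_{AB_i})-1\ge k_i$, and (\ref{geo})
is an equality for every such partition. In particular, Corollary 3 is tight
whenever $n$ divides $d-1$. If all $k_i=1$, then $\Lambda\le1/2$ gives
$\C(\rho_{AB_i})\ge1$ for $d-1$ partners, while $\C^2(\psi)=2(d-1)/d$. Hence
$\kappa_d\ge d/2$, which completes the proof of (\ref{main}).

In summary, the concurrence need not be replaced by a lower bound in order to
be monogamous. A qubit obeys the CKW inequality with partners of any
dimensions. A $d$-level system obeys it with an exponent of order $d^2$ or a
coefficient of order $d$, and neither order can be lowered. These relations
hold for mixed states and for any number of parties, and they also constrain
PPT entanglement. The inequality for the geometric measure is sharp in every
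dimension. We have not determined the exact values of $\alpha_d$ and
$\kappa_d$ for $d\ge3$. In particular, we leave open whether $\kappa_d=d/2$.

\end{document}
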